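\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sigD}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfo}{\mathsf{o}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof for Kirillov--Reshetikhin crystals]
{A short proof of the combinatorial model for Kirillov--Reshetikhin crystals of type
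$D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling described the Kirillov--Reshetikhin crystals $B^{r,s}$ of type $D_n^{(1)}$,
$B_n^{(1)}$, and $A_{2n-1}^{(2)}$ by means of an involution on $\pm$ diagrams. We give a short
and complete proof of her theorem, for all $s$ and all non-spin nodes $r$. In suitable
coordinates the operators $f_0$ and $f_1$ obey the same rule along two paths in a quiver made of
oriented triangles. Their commutation, which is the main point, then follows by looking at a
single triangle.
\end{abstract}

\maketitle

\section{Introduction}

The Kirillov--Reshetikhin (KR) modules $W^{r,s}$ are finite-dimensional modules of a quantum
affine algebra, one for each classical node $r$ and each integer $s\ge1$. Hatayama et
al.~\cite{HKOTT,HKOTY} conjectured that they have crystal bases, and for the nonexceptional
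types the proof was completed by Okado and Schilling~\cite{OS}. The classical components of these
crystals are known, so describing them amounts to describing their $0$-arrows.

In type $A$, Shimozono~\cite{Sh} obtained the $0$-arrows by conjugating the $1$-arrows with
promotion. For the types $D_n^{(1)}$, $B_n^{(1)}$, and $A_{2n-1}^{(2)}$, Schilling~\cite{S}
conjugated instead with an explicit involution $\sigma$, extending her work with
Sternberg~\cite{SS} and a conjecture in Sternberg's thesis~\cite{St}. We write $B^{r,s}$ for her
combinatorial crystal (Definition~\ref{def:B}). We write $\tilde B^{r,s}$ for the crystal that
Fourier, Schilling, and Shimozono~\cite{FSS} characterized by Property~\ref{prop:KR} below. The
purpose of this paper is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{S}}] \label{thm:main}
Let $s\ge 1$, and let $1\le r\le n-2$ in type $D_n^{(1)}$, $1\le r\le n-1$ in type $B_n^{(1)}$,
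and $1\le r\le n$ in type $A_{2n-1}^{(2)}$. Then $B^{r,s}\cong\tilde B^{r,s}$.
\end{theorem}

The difficulty is to show that the $0$-arrows commute with the $1$-arrows. In~\cite{S} this rests
on a three-step pairing rule for pairs of $\pm$ diagrams, whose proof is sketched (Lemma~5.1
there). The rule is then applied to four local configurations with two branches each, and four
special cases are treated separately (Lemma~5.2 there). The only other route we know is through
\cite[Theorem 1.2]{OS}. It needs the existence of crystal bases of KR modules, and it also uses a
case of the pairing rule. The models of Jang and Kwon~\cite{JK} and of Jang and
Scrimshaw~\cite{JS} use coordinates close to ours, but they cover the nodes in the orbit of $0$,
which in Theorem~\ref{thm:main} means $r=1$.

Our proof has no pairing rule and no list of configurations. We compute $f_1$ by braid moves and
find that it selects the first maximal partial sum along a path in a quiver, and then changes three
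labels on one triangle (Lemma~\ref{lem:action}). The involution $\sigma$ is a reflection of the
quiver, so $f_0$ does the same along the reflected path. A short argument about one triangle shows
that the two operations commute (Lemma~\ref{lem:triangle}). We use no result of~\cite{S}
or~\cite{OS}. We quote only standard facts about classical crystals, and the uniqueness statement
that gives $\tilde B^{r,s}$ its meaning. The perfectness of $B^{r,s}$, a separate theorem
of~\cite{S}, is not discussed.

Section~\ref{sec:KR} collects background on crystals. Section~\ref{sec:construction} recalls
the construction of $B^{r,s}$ and checks that it is well defined. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\subsection*{Acknowledgements}
The construction in Section~\ref{sec:construction} is Schilling's, as is the reduction of the
theorem to a commutation on $\{3,\dots,n\}$-highest weight elements. Our coordinates are a form of
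Lusztig's parametrization~\cite{Lu}, and their relation to string data is due to
Morier-Genoud~\cite{MG}. Step~2 in the proof of Lemma~\ref{lem:action} is the method by which
Salisbury, Schultze, and Tingley~\cite{SST} derive bracketing rules. Formulas~\eqref{eq:S}
and~\eqref{eq:rho} are Bender--Knuth involutions in the piecewise linear form of~\cite{KB}. The
doubling in Section~\ref{ss:reduction} is Kashiwara's similarity~\cite{Ka}, which was applied to
$\pm$ diagrams in~\cite{FOS,O}. The quiver resembles a strip of a Berenstein--Zelevinsky
triangle~\cite{BZ92}, and Lemma~\ref{lem:triangle} is a relative of the commutation of row and
column operators on integer matrices~\cite[Section 1.4]{vL}.

\section{Kirillov--Reshetikhin crystals} \label{sec:KR}

Throughout, $r$ and $s$ are as in Theorem~\ref{thm:main}, and $X_n=D_n,B_n,C_n$ is the classical
type of $D_n^{(1)}$ $(n\ge4)$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$ $(n\ge3)$, respectively. The
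subalgebras with nodes $\{2,\dots,n\}$ and $\{3,\dots,n\}$ are called $X_{n-1}$ and $X_{n-2}$.
The numbers $\ve_i(b)$ and $\vp_i(b)$ count how often $e_i$ and $f_i$ can be applied to $b$ without
giving $\emptyset$. They satisfy $\vp_i(b)-\ve_i(b)=\langle\alpha_i^\vee,\wt(b)\rangle$.

\subsection{Type $D_n$, $B_n$, and $C_n$ crystals}

We use the tableaux of~\cite{KN} with the conventions of~\cite{S}. The letters $j$ and $\bar j$
$(1\le j\le n)$ have weights $\epsilon_j$ and $-\epsilon_j$, and in type $B_n$ there is also a letter
$0$. For $i<n$ the $i$-arrows are $i\to i+1$ and $\ol{i+1}\to\bar i$. The $n$-arrows are
\[
 n-1\to\bar n,\ \ n\to\ol{n-1}\ \ (D_n),\qquad n\to0\to\bar n\ \ (B_n),\qquad
 n\to\bar n\ \ (C_n).
\]
To form the $i$-signature of a word, replace each letter $a$ by $-^{\vp_i(a)}+^{\ve_i(a)}$. After
cancelling pairs $+-$ as long as possible, $f_i$ acts at the rightmost $-$ and $e_i$ at the
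leftmost $+$. Tableaux have their first row at the bottom. They are read down each column, from left
to right. For a partition $\eta$, let $u_\eta$ be the tableau of shape $\eta$ with $i$ in row $i$,
and let $B(\eta)$ be its component. Every highest weight word of weight $\eta$ generates a crystal
isomorphic to $B(\eta)$.

\subsection{Data along a sequence of nodes} \label{ss:data}

Put $e_i^{\max}b=e_i^{\ve_i(b)}b$. Given $b\in B(\eta)$ and a sequence
$\mathbf i=(i_1,\dots,i_m)$ of classical nodes, let $b_0=b$ and $b_l=e_{i_l}^{\max}b_{l-1}$. We call
\[
 \bigl(\vp_{i_1}(b_0),\vp_{i_2}(b_1),\dots,\vp_{i_m}(b_{m-1})\bigr)
\]
the \emph{data} of $b$ along $\mathbf i$, and $b_m$ the \emph{endpoint}. Together they determine
$b$. We need two facts about the string parametrization; see \cite{BZ93} and
\cite[Sections 1 and 2]{Li}.
\begin{enumerate}
\item[(S1)] If $\mathbf i$ is a reduced word for the longest element of the Weyl group of a set
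$K$ of nodes, then $b_m$ is the highest weight element of the $K$-component of~$b$.
\item[(S2)] Let $i,j$ be joined by a simple edge. If the exponents of the raising operators along
$(i,j,i)$ are $(l_1,l_2,l_3)$, then those along $(j,i,j)$ are $(l_2-l,\,l_1+l_3,\,l)$, where
$l=\min(l_1,l_2-l_3)$.
\end{enumerate}
Exchanging two consecutive entries of $\mathbf i$ that are not adjacent in the Dynkin diagram
exchanges their data. Braid moves act as follows.

\begin{lemma} \label{lem:braid}
Let $i,j$ be joined by a simple edge. Replacing a segment $(i,j,i)$ of $\mathbf i$ by $(j,i,j)$
changes only the data of this segment, and does so by the bijection
\[
 (a_1,a_2,a_3)\mapsto(a_2+a_3-a,\ a,\ a_1+a_2-a),\qquad a=\min(a_1,a_3).
\]
\end{lemma}

\begin{proof}
By (S1) both segments lead to the same element. If it has $\vp_i=p$ and $\vp_j=q$, then
$(a_1,a_2,a_3)=(p-l_1+l_2-2l_3,\ q-l_2+l_3,\ p-l_3)$. Applying the same formula to the exponents
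in (S2), with $p$ and $q$ exchanged, gives $a_2'=p-l_1-l_3+l=a$, $a_1'+a_2'=a_2+a_3$, and
$a_2'+a_3'=a_1+a_2$.
\end{proof}

\subsection{Characterization of KR crystals}

The classical decomposition of the KR crystal is
\begin{equation} \label{eq:decomp}
 \bigoplus_\eta B(\eta),
\end{equation}
where $\eta$ runs over the partitions inside the rectangle $(s^r)$ whose $s$ columns, empty ones
included, all have height $\equiv r$. All congruences are modulo $2$. Let $\La_i$ be the affine
fundamental weights, $\ve(b)=\sum_i\ve_i(b)\La_i$, and $\vp(b)=\sum_i\vp_i(b)\La_i$.

\begin{property} \label{prop:KR}
We consider the following conditions on an affine crystal.
\begin{enumerate}
\item Its restriction to $X_n$ is~\eqref{eq:decomp}.
\item It is regular: for each set $K$ of two nodes, every $K$-component is the crystal of an
irreducible integrable highest weight module.
\item Exactly one element $u$ has $\ve(u)=s\La_0$ together with $\vp(u)=s\La_0$ ($r$ even) or
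$\vp(u)=s\La_1$ ($r$ odd).
\item It has an automorphism that exchanges the $0$-arrows with the $1$-arrows and preserves the
arrows of every other color.
\end{enumerate}
\end{property}

\begin{theorem}[{\cite[Corollary 4.6]{FSS}}] \label{thm:unique}
Up to isomorphism, at most one crystal satisfies Property~\ref{prop:KR}. It is denoted by
$\tilde B^{r,s}$.
\end{theorem}

\section{Explicit construction of $B^{r,s}$} \label{sec:construction}

\subsection{Branching and $\pm$ diagrams}

Fix $\eta$ as in~\eqref{eq:decomp}. Remove from $\eta$ a horizontal strip, marked with signs $-$,
to get a partition $\mu$. Remove from $\mu$ a horizontal strip, marked with signs $+$, to get a
partition $\la$. The result is a \emph{$\pm$ diagram} of outer shape $\eta$. We require $\la_n=0$,
which is a restriction only when $r=n$. By the classical branching rules \cite[\S25.3]{FH}, the number
of $X_{n-1}$-components of $B(\eta)$ equals the number of these diagrams.

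Put $\la_0=\mu_0=\eta_0=s$. The parity condition on the columns of $\eta$ gives
\begin{equation} \label{eq:parity}
 \eta_j=\mu_j=\eta_{j+1}\qquad\text{for } j\ge0,\ j\not\equiv r .
\end{equation}
Each partition $\mu\subset(s^r)$ thus belongs to exactly one $\eta$, and we write a diagram as
$P=(\la,\mu)$.

\subsection{The $X_{n-1}$ highest weight elements}

Divide the cells of $\eta$ into \emph{slots}. Each cell of $\eta/\mu$ is a \emph{barred slot}, and
each nonempty column of $\mu$ is a \emph{column slot}. Number the slots in reading order. Let
$h_1\ge h_2\ge\cdots$ be the heights of the signs $+$ of $P$ from left to right, followed by zeros.
The \emph{gap} of the $m$-th slot is $h_m+1$. Since distinct signs $+$ lie in distinct column slots,
\begin{equation} \label{eq:early}
 \text{the $m$-th slot comes no later than the slot containing the $m$-th $+$.}
\end{equation}
In particular a column slot of height $k$ has gap at most $k+1$.

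Fill a barred slot of gap $g$ with $\bar g$. Fill a column slot of height $k$ and gap $g$ with
$\{1,\dots,k+1\}\setminus\{g\}$, increasing upwards. The resulting tableau is $\Phi(P)$; this
restates the second description of $\Phi$ in~\cite[Section 4.2]{S}. When $r=n$, the slots of gap
$n+1$ are the first $\mu_n$ slots, and these are the column slots of height $n$. So the letters $n+1$
and $\ol{n+1}$ never occur.

\begin{example} \label{ex:Phi}
Let $r=4$, $s=3$, $\la=(3,1)$, and $\mu=(3,2,1)$. Then $\eta=(3,3,1,1)$, the gaps are $4,3,1,1,1$,
and $\Phi(P)=\bar4\,4\,2\,1\mid3\,2\mid\bar1\,2$, with bars between the columns.
\end{example}

Put $d=n-2$ in type $D_n$ and $d=n-1$ otherwise. Let
\[
 \mathbf w=(1,2,\dots,d,\ \ast,\ d,\dots,2,1),
\]
where $\ast$ stands for $n,n-1$ in type $D_n$ and for $n$ otherwise.

\begin{lemma} \label{lem:data}
Along $\mathbf w$, the word $\Phi(P)$ has endpoint $u_\eta$. For $j\le d$ its datum is
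$\mu_j-\la_j$ at the first $j$ and $\mu_j-\eta_{j+1}$ at the second $j$. Each datum at $\ast$ equals
$\mu_{d+1}$, which is zero unless $r=n$.
\end{lemma}

\begin{proof}
We claim that just before the first $e_j^{\max}$, the column slots of height $k<j$ hold $1,\dots,k$,
and in every other slot the gap $g$ has become $\max(g,j)$. This holds for $j=1$. If it holds for
$j$, the former slots do not affect the $j$-signature. Any other slot contributes $-$ if its gap is
$j+1$, contributes $+$ if its gap is $j$, and contributes nothing otherwise. The gaps decrease
weakly, so every $-$ precedes every $+$. Hence $\vp_j$ is the number $\mu_j-\la_j$ of gaps $j+1$,
and $e_j^{\max}$ turns each of these gaps $j$ into $j+1$. This is the claim for $j+1$.

After $e_d^{\max}$, row $i$ of $\mu$ therefore holds $i$, and the barred slots hold $\ol{d+1}$. The
$\mu_{d+1}$ letters $d+1$ precede all barred slots. So the data at $\ast$ are as stated, and these
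operators turn every $\ol{d+1}$ into $d+1$.

Next we claim that just before the second $e_j^{\max}$, row $i$ of $\mu$ holds $i$ and a barred slot
in row $i$ holds $\max(i,j+1)$. This holds for $j=d$. If it holds for $j$, the $j$-signature has a
$-$ for each of the $\mu_j-\eta_{j+1}$ columns of height $j$ without a barred slot. These are followed
by a $+$ for each column of height at most $j$ with a barred slot. This gives the datum and the claim
for $j-1$. The final tableau is $u_\eta$.
\end{proof}

\begin{proposition} \label{prop:bij}
The map $\Phi$ is a bijection from the $\pm$ diagrams of outer shape $\eta$ to the $X_{n-1}$ highest
weight elements of $B(\eta)$, and
\[
 \wt\,\Phi(P)=\bigl(|\mu/\la|-|\eta/\mu|\bigr)\epsilon_1+\sum_{j\ge1}\la_j\epsilon_{j+1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:data}, $\Phi(P)\in B(\eta)$. The coefficient of $\epsilon_{j+1}$ in its weight is
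$\mu_j-(\mu_j-\la_j)$, and the sum of all coefficients is $|\mu|-|\eta/\mu|$. This proves the formula.

Let $2\le j<n$. The $j$-signature may be computed by writing, slot by slot, a $+$ if the gap is $j$,
and then a $-$ if the gap is $j+1$ or the slot is a column slot of height $j-1$. Each gap $j$ comes
from a sign of $P$ at the top of a column slot of height $j-1$. By~\eqref{eq:early}, each $+$ in the
signature thus has its own later $-$, and $\ve_j=0$. For $j=n$ the same argument applies in type
$C_n$, and with all signs doubled in type $B_n$. In type $D_n$ the $n$-signature equals the
$(n-1)$-signature, because $n$ and $\bar n$ do not occur.

The barred letters determine $\mu$ and the weight determines $\la$, so $\Phi$ is injective. By the
branching rule it is bijective.
\end{proof}

\subsection{The involution $\sigma$}

For $1\le j\le r$, there are $\la_{j-1}-\la_j$ columns of height $j-1$ in $\la$, and $\mu_j-\la_j$ of
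them carry a $+$. The involution $\sigD$ of~\cite[Section 4.3]{S} replaces this number by its
complement. That is, $\sigD(\la,\mu)=(\la,\mu')$ with
\begin{equation} \label{eq:S}
 \mu'_j=\la_{j-1}+\la_j-\mu_j\qquad(1\le j\le r).
\end{equation}

\begin{definition} \label{def:B}
Let $\sigma$ be the involution of~\eqref{eq:decomp} that commutes with $e_i,f_i$ for $i\ge2$ and sends
$\Phi(P)$ to $\Phi(\sigD P)$. The crystal $B^{r,s}$ is~\eqref{eq:decomp} with the additional
operators $e_0=\sigma e_1\sigma$ and $f_0=\sigma f_1\sigma$.
\end{definition}

The map $\sigD$ exchanges the number of columns with a lone $+$ and the number with a lone $-$. So
$\sigma$ negates the $\epsilon_1$-coordinate of the weight. On weights of level zero this is the
diagram automorphism exchanging $\alpha_1$ and $\alpha_0=-\epsilon_1-\epsilon_2$. Hence the crystal
axioms for the node $0$ follow from those for the node~$1$.

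\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

In view of Theorem~\ref{thm:unique}, we have to verify Property~\ref{prop:KR} for $B^{r,s}$.
Conditions (1) and (4) are built into the definition.

An element as in (3) is an $X_n$ highest weight element of prescribed weight. The only candidate is
$u=u_{(0)}$ for even $r$ and $u=u_{(s)}$ for odd $r$. For even $r$, the element
$\sigma u=\Phi((0),(s))$ has weight zero, so $\ve_1(\sigma u)=\vp_1(\sigma u)=s$ by
Lemma~\ref{lem:data}. For odd $r$, we have $\sigma u=\bar1\cdots\bar1$, so $\ve_1(\sigma u)=s$ and
$\vp_1(\sigma u)=0$. This proves (3).

Condition (2) is clear if $0\notin K$, and follows by applying $\sigma$ if $1\notin K$. For
$K=\{0,1\}$ we shall prove the following.

\begin{proposition} \label{prop:comm}
Every $b\in B^{r,s}$ satisfies $f_0f_1b=f_1f_0b$. If $f_1b\ne\emptyset$, then
$\vp_0(f_1b)=\vp_0(b)$.
\end{proposition}

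Since $\langle\alpha_0^\vee,\alpha_1\rangle=0$, it follows that $\vp_0$ and $\ve_0$ are constant along
$1$-strings. Applying $\sigma$ gives the same with $0$ and $1$ exchanged. So each of $e_1,f_1$ either
annihilates a $0$-string or maps it isomorphically onto a $0$-string. Every $\{0,1\}$-component is then
a product of two strings, as (2) requires. It remains to prove Proposition~\ref{prop:comm}.

\subsection{Reduction to type $D$} \label{ss:reduction}

A word of type $C_n$ is also a word of type $D_{n+2}$, with the same operators $f_i$ for $i<n$. The
operator $f_n$ of type $C_n$ equals $f_nf_{n+2}f_{n+1}f_n$ in type $D_{n+2}$. Indeed, the first three
steps take one letter through $n\to n+1\to n+2\to\ol{n+1}$. This restores the original $n$-signature,
so the last step turns the same letter into $\bar n$. The words $\Phi(P)$ and formula~\eqref{eq:S} do
not depend on the type. Hence $B^{r,s}$ of type $A_{2n-1}^{(2)}$ is a subset of $B^{r,s}$ of type
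$D_{n+2}^{(1)}$, and $\sigma,f_0,f_1$ act on it by restriction.

Now map words of type $B_n$ to words of type $C_n$ by $\iota(0)=n\bar n$ and $\iota(a)=aa$ for
$a\neq0$. This preserves the $n$-signature, and for $i<n$ it doubles each sign of the $i$-signature, up
to cancelling pairs. So $\iota f_n=f_n\iota$, while $\iota f_i=f_i^2\iota$ and $\vp_i\iota=2\vp_i$ for
$i<n$. Also $\iota$ commutes with every $e_i^{\max}$. Identifying the component of $\iota(u_\eta)$ with
$B(2\eta)$, we get an injection of $B^{r,s}$ of type $B_n^{(1)}$ into $B^{r,2s}$ of type
$A_{2n-1}^{(2)}$. By Lemma~\ref{lem:data}, $\iota\Phi(\la,\mu)$ and $\Phi(2\la,2\mu)$ have the same
data and endpoint, so they are equal. Since~\eqref{eq:S} is linear, $\iota\sigma=\sigma\iota$.
Therefore $\iota f_0=f_0^2\iota$ and $\vp_0\iota=2\vp_0$.

In both cases Proposition~\ref{prop:comm} passes from the larger crystal to the smaller one. From now
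on the type is $D_n^{(1)}$, so that $r\le d=n-2$. The operators $f_0$ and $f_1$ commute with $e_i,f_i$
for $i\ge3$, and $\vp_0,\vp_1$ are constant on $X_{n-2}$-components. We may therefore assume that $b$ is
an $X_{n-2}$ highest weight element. Then so are $\sigma b$ and, when they are defined, $f_0b$ and $f_1b$.

\subsection{The action of $f_0$ and $f_1$}

Let $\Phi(\la,\mu)$ be the highest weight element of the $X_{n-1}$-component of $b\in B(\eta)$, and let
\[
 \mathbf v=(2,3,\dots,n-1,\ n,n-2,\dots,2).
\]
A reduced word for the longest element of $X_{n-2}$, followed by $\mathbf v$, is one for the longest
element of $X_{n-1}$. By (S1), the endpoint of $b$ along $\mathbf v$ is thus $\Phi(\la,\mu)$. Define
integers $\ka_j,\nu_j$ for $1\le j\le d$ by writing the data of $b$ along $\mathbf v$ as
\begin{equation} \label{eq:vdata}
 (\ka_1-\nu_1,\dots,\ka_d-\nu_d,\ \ \ka_d-\la_{d+1},\dots,\ka_1-\la_2),
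\end{equation}
and put $\ka_0=\nu_0=s$. The coordinates $(\nu,\ka,\la,\mu)$ determine $b$, and those of $\sigma b$ are
$(\nu,\ka,\la,\mu')$.

Consider the quiver with vertices $\vx_j,\vx_j',\vy_j$ for $0\le j<r$ and one more vertex
$\vz=\vx_r=\vx'_r$, whose arrows form the $2r$ triangles
\[
 \vx_j\to\vy_j\to\vx'_{j+1}\to\vx_j,\qquad \vx'_j\to\vy_j\to\vx_{j+1}\to\vx'_j\qquad(0\le j<r).
\]
Only these are called triangles, and the two arrows from $\vy_{r-1}$ to $\vz$ are distinct. Let
$\gamma_1$ be the path
\[
 \vx_0\to\vy_0\to\vx_1\to\vy_1\to\cdots\to\vy_{r-1}\to\vx_r=\vx'_r\to\vx_{r-1}\to\vx'_{r-2}
 \to\vx_{r-3}\to\cdots,
\]
which ends at $\vx_0$ or $\vx_0'$. Let $\gamma_0$ be its image under the reflection
$\vx_j\leftrightarrow\vx'_j$. See Figure~\ref{fig:quiver}.

\begin{figure}[ht]
\[
\xymatrix@R=3.5ex@C=4.5ex{
\vx_0\ar[dr] && \vx'_1\ar[ll]\ar@{-->}[dr] && \vx_2\ar[ll]\ar[dr] && \vx'_3\ar[ll]\ar@{=}[dd]\\
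& \vy_0\ar[dr]\ar@{-->}[ur] && \vy_1\ar[ur]\ar@{-->}[dr] && \vy_2\ar[dr]\ar@{-->}[ur] &\\
\vx'_0\ar@{-->}[ur] && \vx_1\ar[ur]\ar@{-->}[ll] && \vx'_2\ar@{-->}[ur]\ar@{-->}[ll] &&
\vx_3\ar@{-->}[ll]
}
\]
\caption{The paths $\gamma_1$ (solid) and $\gamma_0$ (dashed) for $r=3$.}
\label{fig:quiver}
\end{figure}

\begin{definition}
Let $\xi$ be an integer labeling of the vertices, written as a formal sum. The \emph{score} of an arrow
of $\gamma_i$ is the sum of the labels met along $\gamma_i$ before that arrow, counted with
repetition. Let $M_i(\xi)$ be the maximum of $0$ and the scores on $\gamma_i$. If $M_i(\xi)=0$, put
$F_i\xi=\emptyset$. Otherwise the first arrow of $\gamma_i$ with score $M_i(\xi)$ is called
\emph{active}. If it is the arrow $\sfp\to\sfq$ of the triangle $\sfp\to\sfq\to\sfo\to\sfp$, put
\[
 F_i\xi=\xi-\sfp-\sfq+\sfo .
\]
\end{definition}

To $b$ we attach the labeling $\xi(b)=z\vz+\sum_{0\le j<r}(x_j\vx_j+x'_j\vx'_j+y_j\vy_j)$, where
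\begin{equation} \label{eq:labels}
\begin{aligned}
 x_j&=\mu_{j+1}-\ka_j, &\qquad y_j&=\nu_j-\la_{j+1},\\
 x'_j&=\la_j+\la_{j+1}-\mu_{j+1}-\ka_j, & z&=\la_r+\textstyle\sum_{j=r}^d(\nu_j-2\ka_j).
\end{aligned}
\end{equation}
Since $x'_j=\mu'_{j+1}-\ka_j$, the labeling $\xi(\sigma b)$ is the reflection of $\xi(b)$. Also
$x_0,x_0'\le0$.

\begin{lemma} \label{lem:action}
For $i=0,1$ we have $\vp_i(b)=M_i(\xi(b))$. If this number is positive, then $\xi(f_ib)=F_i\xi(b)$, and
$f_i$ changes neither $\nu$ nor any $\ka_j$ with $j>r$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $i=1$. The data of $b$ along the concatenation $\mathbf{vw}$ are
given by~\eqref{eq:vdata} and Lemma~\ref{lem:data}. We transform $\mathbf{vw}$ into a sequence that
begins with~$1$.

\emph{Step 1.} The sequence $\mathbf{vw}$ is
\[
 (2,\dots,n-1)\ (n,n-2,\dots,2,1,2,\dots,n-2,n)\ (n-1,\dots,1).
\]
Apply a braid move at the center of the middle segment, commute the two new outer entries outwards,
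and repeat. After $d$ moves this segment is $(1,\dots,n-2,n,n-2,\dots,1)$. Put
\begin{equation} \label{eq:rho}
 \rho_j=\min(\ka_{j-1},\mu_j)+\max(\ka_j,\mu_{j+1})-\la_j\qquad(1\le j\le d).
\end{equation}
By Lemma~\ref{lem:braid} and induction, the $j$-th move acts on the data by
\begin{multline*}
 \bigl(\ka_j-\la_{j+1},\ \min(\ka_{j-1},\mu_j)-\la_j,\ \mu_{j+1}-\la_{j+1}\bigr)\\
 \mapsto\bigl(\rho_j-\ka_j,\ \min(\ka_j,\mu_{j+1})-\la_{j+1},\ \rho_j-\mu_{j+1}\bigr).
\end{multline*}
Commutations now bring the whole sequence into the form
\begin{equation} \label{eq:pairs}
 (2,1)(3,2)\cdots(n-1,n-2)\ \ n\ \ (n-2,n-1)\cdots(2,3)(1,2)\ \ 1.
\end{equation}
The pair $(j+1,j)$ has data $(\ka_j-\nu_j,\,\rho_j-\ka_j)$, the pair $(j,j+1)$ has data
$(\rho_j-\mu_{j+1},\,\mu_{j+1}-\eta_{j+2})$, and the last entry has datum $\mu_1-\eta_2$. Call these
data, from left to right, $(Y_1,Z_1),\dots,(Y_{2d},Z_{2d}),Z_{2d+1}$.

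\emph{Step 2.} Move the last entry of~\eqref{eq:pairs} to the front, passing each pair by a braid move.
On the way it becomes $2,\dots,n-1$, commutes with $n$, and becomes $n-2,\dots,1$. With
$c_{2d+1}=Z_{2d+1}$, the move at the $l$-th pair is
\[
 (Y_l,Z_l,c_{l+1})\mapsto\bigl(c_l,\ \min(Y_l,c_{l+1}),\ Z_l+\max(Y_l-c_{l+1},0)\bigr),
\]
where $c_l=Z_l+\max(c_{l+1}-Y_l,0)$. The resulting sequence begins with $1$, so
\[
 \vp_1(b)=c_1=\max_{1\le l\le 2d+1}H_l,\qquad H_l=Z_l+\sum_{k<l}(Z_k-Y_k).
\]
If $c_1>0$, then along this sequence $f_1$ lowers $c_1$ by one and changes no other datum. Let $l$ be the
first index at which $H_l$ is maximal. It is the first index with $c_{l+1}\le Y_l$, or $2d+1$ if there is
none. Lowering $Z_l$ and raising $Y_l$ (if present) by one lowers $c_l,\dots,c_1$ by one and changes no
other output of the moves. So this is the action of $f_1$ on the data of~\eqref{eq:pairs}.

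Given $\eta$, those data determine $\mu,\rho,\ka,\nu$ in turn. Hence $f_1$ raises $\ka_j$ by one if
$l=j\le d$, and lowers $\mu_{j+1}$ by one if $l=2d+1-j>d$. It fixes all other entries of
$\mu,\rho,\ka,\nu$.

\emph{Step 3.} Define the numbers $x_j,y_j$ by~\eqref{eq:labels} for all $0\le j\le d$, put
$t_j=\la_j-\eta_{j+1}$, and consider the list
\begin{equation} \label{eq:list}
 x_0,y_0,\ x_1,y_1,\ \dots,\ x_d,y_d,\quad x_d,t_d,\ \dots,\ x_1,t_1,\ x_0,t_0 .
\end{equation}
A \emph{cut} is a position between two consecutive terms, and its score is the sum of the terms before
it. Write $x^+=\max(x,0)$ and $x^-=\min(x,0)$. By~\eqref{eq:rho}, $H_1=x_0+y_0+x_1^+$ and
\[
 H_{l+1}-H_l=Z_{l+1}-Y_l=\begin{cases}
 x_j^-+y_j+x_{j+1}^+ & \text{if } l=j<d,\\
 x_d^-+y_d+x_d^+ & \text{if } l=d,\\
 x_j^-+t_j+x_{j-1}^+ & \text{if } l=2d+1-j>d.
 \end{cases}
\]
Number the $x$-terms of~\eqref{eq:list} by $0,1,\dots,2d+1$. Then $H_l$ is the larger score of the two
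cuts next to the $x$-term number $l$. This accounts for all cuts but the first, whose score is
$x_0\le0$. Hence $\vp_1(b)$ is the largest score.

If $\vp_1(b)>0$, call the first cut with this score active. It lies before its $x$-term if that term is
$\le0$, and after it otherwise. The sign of $x_j$ also decides whether $f_1$ changes
$\min(\ka_j,\mu_{j+1})$ or $\max(\ka_j,\mu_{j+1})$. Since $\rho$ is fixed, \eqref{eq:rho} gives the
first two columns of the following table, in which all changes are by one.
\[
\begin{array}{l|l|l|l}
 \text{active cut} & \text{effect of } f_1 & \text{arrow} & \text{change of }\xi(b)\\ \hline
 \text{before the first } x_j & \text{raise }\ka_j,\ \la_j & \vy_{j-1}\to\vx_j
   & -\vy_{j-1}-\vx_j+\vx'_{j-1}\\
 \text{after the first } x_j & \text{raise }\ka_j,\ \la_{j+1} & \vx_j\to\vy_j
   & -\vx_j-\vy_j+\vx'_{j+1}\\
 \text{before the second } x_j & \text{lower }\mu_{j+1},\ \la_{j+1} & \vx'_{j+1}\to\vx_j
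   & -\vx'_{j+1}-\vx_j+\vy_j\\
 \text{after the second } x_j & \text{lower }\mu_{j+1},\ \la_j & \vx_j\to\vx'_{j-1}
   & -\vx_j-\vx'_{j-1}+\vy_{j-1}
\end{array}
\]
The diagram of $f_1b$ again has outer shape $\eta$, and the following cuts are never active:
\begin{itemize}
\item the cut after the second $x_0$, and the cut after the first $x_j$ for $j\ge r$, since these terms
are $\le0$ (for $j\ge r$, the number $-x_j$ is a datum in~\eqref{eq:vdata});
\item the cut before the first $x_j$ for $j>r$, since $\la_j$ must remain zero;
\item both cuts next to the second $x_j$ for $j\ge r$ or $j\equiv r$, since $\mu_{j+1}$ must remain equal
to $\eta_{j+1}$.
\end{itemize}
Erase these cuts and add up the terms that they separated. The terms from the first $x_r$ through $t_r$
add up to $z$. For $j<r$ with $j\equiv r$, we have $t_{j+1}+x_j+t_j=x'_j$ by~\eqref{eq:parity}. Thus
\eqref{eq:list} becomes the list of labels along $\gamma_1$, except possibly for the last term, which
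enters no score. The remaining cuts are the arrows of $\gamma_1$, as in the third column, and
$\vp_1(b)=M_1(\xi(b))$.

Finally, by~\eqref{eq:labels}, raising $\ka_j$, $\la_j$, or $\mu_j$ by one $(1\le j\le r)$ adds
\[
 -\vx_j-\vx'_j,\qquad \vx'_{j-1}+\vx'_j-\vy_{j-1},\qquad\text{or}\qquad \vx_{j-1}-\vx'_{j-1}
\]
to $\xi(b)$, respectively. This gives the last column, which is the definition of $F_1$.
\end{proof}

\subsection{Commutation}

We need only two features of the quiver, both visible in Figure~\ref{fig:quiver}.
\begin{enumerate}
\item[(Q1)] The paths $\gamma_0$ and $\gamma_1$ together use every arrow exactly once.
\item[(Q2)] The vertices $\vx_0,\vx_0'$ lie in one triangle each, and the paths visit them exactly at
their ends. Every other vertex lies in two triangles, and a path passing through it enters in one of
them and leaves in the other.
\end{enumerate}

\begin{lemma} \label{lem:triangle}
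Let $\xi$ be a labeling that is $\le0$ at $\vx_0$ and $\vx'_0$. Then $F_0F_1\xi=F_1F_0\xi$. If
$F_1\xi\neq\emptyset$, then $M_0(F_1\xi)=M_0(\xi)$, and likewise with $0$ and $1$ exchanged.
\end{lemma}

\begin{proof}
An arrow whose tail has label $\le0$ scores no more than its predecessor (or than $0$, if it has none).
So it is never active and does not affect $M_i$.

Suppose that $\gamma_1$ has an active arrow $\sfp\to\sfq$, lying in the triangle
$T\colon\sfp\to\sfq\to\sfo\to\sfp$. Then $\xi(\sfp)>0$. Moreover $\xi(\sfq)\le0$, because either the path
ends here or the next score is no larger.

Consider the effect of $F_1$ on the scores of $\gamma_0$. By (Q2), each visit of $\gamma_0$ to a vertex
of $T$ is an end of exactly one step of $\gamma_0$ inside $T$. By (Q1) this step is $\sfq\to\sfo$ or
$\sfo\to\sfp$. In either case the changes of the labels at its two ends cancel. So only the scores of
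these two arrows can change. The arrow $\sfq\to\sfo$ may be ignored, since its tail has label $\le0$ both
before and after $F_1$. If $\sfo\to\sfp$ lies on $\gamma_0$, its score rises by one. It has a successor,
since $\xi(\sfp)>0$, and its new score is still $\xi(\sfp)-1\ge0$ below the score of that successor.
Hence $M_0(F_1\xi)=M_0(\xi)$. The same holds with $0$ and $1$ exchanged. In particular both composites
are $\emptyset$ unless both paths have an active arrow.

Assume that they do. We have just seen that $F_1$ changes the active arrow of $\gamma_0$ exactly when that
arrow is the successor of $\sfo\to\sfp$ and $\xi(\sfp)=1$; the new active arrow is then $\sfo\to\sfp$. By
(Q1) and (Q2), this condition says that \emph{the two active arrows have the same tail, and its label
is~$1$}. It is symmetric in $0$ and $1$. If it fails, both composites add the same two vectors to $\xi$.
If it holds, then
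\[
 F_0F_1\xi=\xi+(-\sfp-\sfq+\sfo)+(-\sfo-\sfp+\sfq)=\xi-2\sfp,
\]
and by symmetry $F_1F_0\xi=\xi-2\sfp$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
Lemmas~\ref{lem:action} and~\ref{lem:triangle} give the statement about $\vp_0$. They also show that
$f_0f_1b$ and $f_1f_0b$ are either both $\emptyset$, or have the same labeling, the same $\nu$, and the
same $\ka_j$ for $j>r$. These determine the element: by~\eqref{eq:labels}, the $y_j$ give $\la$, then the
sums $x_j+x_j'$ and $z$ give $\ka$, and then the $x_j$ give $\mu$. This proves the proposition, and with
it Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
In type $D_6^{(1)}$ take $b=\bar3\,\bar4\,3\,1\mid4\,3\mid\bar1\,3\in B^{4,3}$, an element considered
in~\cite[Section 5]{S}. Its data along $\mathbf v$ are $(1,0,0,0,0,0,0,2)$, and the endpoint is the
tableau of Example~\ref{ex:Phi}. So $\ka=(3,0,0,0)$, $\nu=(2,0,0,0)$, and
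\[
 \xi(b)=-\vx_1-\vx_1'+\vy_1+\vx_2 .
\]
The active arrows are $\vx_2\to\vy_2$ on $\gamma_1$ and $\vx_2\to\vx_1'$ on $\gamma_0$. Their common tail
has label~$1$, so both composites subtract $2\vx_2$. This raises $\ka_2$ and lowers $\mu_3$ by one, and
$f_0f_1b=f_1f_0b=2\,1\mid3\,2\mid\bar1\,3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BZ92} A.~Berenstein, A.~Zelevinsky,
\textit{Triple multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the adjoint
representation}, J. Algebraic Combin. \textbf{1} (1992) 7--22.

\bibitem{BZ93} A.~Berenstein, A.~Zelevinsky,
\textit{String bases for quantum groups of type $A_r$},
Adv. Soviet Math. \textbf{16}, Part 1 (1993) 51--89.

\bibitem{FOS} G.~Fourier, M.~Okado, A.~Schilling,
\textit{Kirillov--Reshetikhin crystals for nonexceptional types},
Adv. Math. \textbf{222} (2009) 1080--1116.

\bibitem{FSS} G.~Fourier, A.~Schilling, M.~Shimozono,
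\textit{Demazure structure inside Kirillov--Reshetikhin crystals},
J. Algebra \textbf{309} (2007) 386--404.

\bibitem{FH} W.~Fulton, J.~Harris,
Representation Theory. A First Course, Springer, 1991.

\bibitem{HKOTT} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, Z.~Tsuboi,
\textit{Paths, crystals and fermionic formulae},
Prog. Math. Phys. \textbf{23}, Birkh\"auser, 2002, 205--272.

\bibitem{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, Y.~Yamada,
\textit{Remarks on fermionic formula}, Contemp. Math. \textbf{248} (1999) 243--291.

\bibitem{JK} I.-S.~Jang, J.-H.~Kwon,
\textit{Quantum nilpotent subalgebras of classical quantum groups and affine crystals},
arXiv:1810.02103.

\bibitem{JS} I.-S.~Jang, T.~Scrimshaw,
\textit{Special Kirillov--Reshetikhin crystals}, arXiv:2608.27949.

\bibitem{Ka} M.~Kashiwara,
\textit{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996) 177--186.

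\bibitem{KN} M.~Kashiwara, T.~Nakashima,
\textit{Crystal graphs for representations of the $q$-analogue of classical Lie algebras},
J. Algebra \textbf{165} (1994) 295--345.

\bibitem{KB} A.~N.~Kirillov, A.~Berenstein,
\textit{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young
tableaux}, St. Petersburg Math. J. \textbf{7} (1996) 77--127.

\bibitem{vL} M.~van Leeuwen,
\textit{Double crystals of binary and integral matrices}, arXiv:math/0605420.

\bibitem{Li} P.~Littelmann,
\textit{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998) 145--179.

\bibitem{Lu} G.~Lusztig,
\textit{Canonical bases arising from quantized enveloping algebras},
J. Amer. Math. Soc. \textbf{3} (1990) 447--498.

\bibitem{MG} S.~Morier-Genoud,
\textit{Rel\`evement g\'eom\'etrique de la base canonique et involution de Sch\"utzenberger},
arXiv:math/0309424.

\bibitem{O} M.~Okado,
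\textit{Simplicity and similarity of Kirillov--Reshetikhin crystals}, arXiv:1212.0353.

\bibitem{OS} M.~Okado, A.~Schilling,
\textit{Existence of Kirillov--Reshetikhin crystals for nonexceptional types},
Represent. Theory \textbf{12} (2008) 186--207.

\bibitem{SST} B.~Salisbury, A.~Schultze, P.~Tingley,
\textit{Combinatorial descriptions of the crystal structure on certain PBW bases},
arXiv:1606.01978.

\bibitem{S} A.~Schilling,
\textit{Combinatorial structure of Kirillov--Reshetikhin crystals of type $D_n^{(1)}$, $B_n^{(1)}$,
$A_{2n-1}^{(2)}$}, J. Algebra \textbf{319} (2008) 2938--2962; arXiv:0704.2046.

\bibitem{SS} A.~Schilling, P.~Sternberg,
\textit{Finite-dimensional crystals $B^{2,s}$ for quantum affine algebras of type $D_n^{(1)}$},
J. Algebraic Combin. \textbf{23} (2006) 317--354.

\bibitem{Sh} M.~Shimozono,
\textit{Affine type A crystal structure on tensor products of rectangles, Demazure characters, and
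nilpotent varieties}, J. Algebraic Combin. \textbf{15} (2002) 151--187.

\bibitem{St} P.~Sternberg,
\textit{Applications of crystal bases to current problems in representation theory},
PhD thesis, UC Davis, 2006; arXiv:math/0610704.

\end{thebibliography}
\end{document}
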